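\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DSPACE}{\mathrm{DSPACE}}
\newcommand{\NSPACE}{\mathrm{NSPACE}}
\newcommand{\ATIME}{\mathrm{ATIME}}

\title{Context-Sensitive Languages, Rational Trees and Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{language theory, infinite graphs, transducers, determinism, linear space}

\begin{document}

\begin{abstract}
  Rational graphs of finite out-degree, read from a single vertex,
  accept exactly the context-sensitive languages. We strengthen this
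  theorem by showing that the graphs can be chosen to be trees, whose
  first-order theory is decidable.

  We then examine how much branching is needed. We prove that every
  rational graph of bounded out-degree has the same language as a
  deterministic one, and that this language is deterministic
  context-sensitive. The latter property was known for synchronized
  transducers only. We characterize these languages exactly, as well as
  those of rational trees whose out-degree grows at a prescribed rate.
  It follows that the degree in the theorem cannot be bounded unless
  deterministic and non-deterministic linear space coincide, and that
  its doubly exponential growth in trees cannot be reduced without
  improving Savitch's theorem.
\end{abstract}

\maketitle

\section{Introduction}

A labelled graph with initial and final vertices accepts a language in
the same way as a finite automaton. The rational graphs of Morvan
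\cite{Mor00} have words as vertices, and their edges are given by
finite transducers. Morvan and Stirling \cite{MS01} proved that they
accept exactly the context-sensitive languages, and Rispal \cite{Ris02}
showed that synchronized transducers suffice. Carayol and Meyer
\cite{CM06a} gave new proofs based on tiling systems and compared the
possible structural restrictions. In its most constrained form, the
theorem says that every context-sensitive language is accepted
\emph{from a single vertex} by a rational graph \emph{of finite
  out-degree}.

Two questions about this statement were left open in \cite{CM06a}. The
first is whether some tractable family of graphs has the same power.
The first-order theory of rational graphs is undecidable. That of
synchronized graphs is decidable, but they are conjectured to need
infinite out-degree. The second question, raised again in
\cite{CM06b}, is whether the out-degree can be bounded. The known
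partial answers, both from \cite{CM06a}, are that \emph{synchronized}
graphs of bounded out-degree accept only deterministic
context-sensitive languages, and that \emph{deterministic} rational
graphs accept only unambiguous ones.

Our contributions are summarized in Table~\ref{tab:results}. We answer
the first question positively. Every context-sensitive language is
accepted from a single vertex by a rational tree of finite degree, and
rational trees have a decidable first-order theory by a theorem of
Carayol and Morvan \cite{CMo06}.

For the second question, we identify the languages of rational graphs
of bounded out-degree. They are the sets
$\{w \mid f^{|w|}(w)\in F\}$, where $f$ is a rational function and $F$
a rational language. This family, which we call $\D$, is also that of
deterministic rational graphs, and it satisfies
\[
  \ATIME(n)\ \subseteq\ \D\ \subseteq\ \DSPACE(n).
\]
Both partial answers above follow. Moreover, the second question has a
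negative answer unless all context-sensitive languages are
deterministic, a problem open since \cite{Kur64}. We do not obtain an
unconditional answer. The first inclusion shows that a negative one
would separate alternating from non-deterministic logarithmic
resources, namely ALOGTIME from NL.

Finally, we study the out-degree at distance $n$ from the initial
vertex, which is always at most $2^{2^{O(n)}}$. For every reasonable
function $s$ between $\log n$ and $n$, we characterize the languages of
rational trees of out-degree $2^{2^{O(s(n))}}$. They form a family
$\D[s]$ contained in $\DSPACE(n\,s(n))$.

\begin{table}[ht]
  \centering
  \small
  \renewcommand{\arraystretch}{1.45}
  \begin{tabular}{l||l|l}
    \textbf{Family of rational graphs} & \textbf{In \cite{CM06a}} & \textbf{Here}\\
    \hline\hline
    Trees of finite degree & $\subseteq\NSPACE(n)$
      & $=\NSPACE(n)$ [\ref{thm:trees}]\\
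    \hline
    Trees of out-degree $2^{2^{O(s(n))}}$ & $\subseteq\NSPACE(n)$
      & $=\D[s]\subseteq\DSPACE(n\,s(n))$ [\ref{thm:growth}]\\
    \hline
    Bounded out-degree & $\subseteq\NSPACE(n)$
      & $=\D\subseteq\DSPACE(n)$ [\ref{thm:bounded}]\\
    \hline
    Deterministic & $\subseteq\mathrm{USPACE}(n)$
      & $=\D$ [\ref{thm:bounded}]\\
    \hline
    Synchronized, finite out-degree & linear reversals
      & $\subseteq\D$ [\ref{thm:bounded}]\\
    \hline
  \end{tabular}
  \medskip
  \caption{Languages accepted from a single vertex.}
  \label{tab:results}
\end{table}

Several of our tools are classical. Weber's decomposition \cite{Web96}
was already used in \cite{CM06a}. Our space bound rests on the
reversible transducers of Dartois, Fournier, Jecker and Lhote
\cite{DFJL17}, which refine a construction of Hopcroft and Ullman
\cite{HU67}. Our register programs resemble the machines of Gao, Jain,
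Li, Sabili and Stephan \cite{GJLSS22}, whose operations are synchronized
rather than rational. Our simulation of alternation parallels that of
Chang, Ibarra and Vergis \cite{CIV88} for one-way cellular arrays.

\medskip
\noindent\textbf{Outline.} Section~\ref{sect:defs} contains the
definitions and the results that we quote. Rational trees are treated in
Section~\ref{sect:trees}, bounded out-degree and determinism in
Section~\ref{sect:bounded}, and the growth of the out-degree in
Section~\ref{sect:growth}.

\section{Definitions}
\label{sect:defs}

\subsection{Notations}

Alphabets are finite. The empty word is $\eps$, the $k$-th letter of $w$
is $w(k)$, and $w(1..k)$ is its prefix of length $k$. As in
\cite{CM06a}, the empty word is disregarded in accepted languages.
Complexity classes refer to multi-tape Turing machines, and their bounds
are taken up to a constant factor. Thus $\NSPACE(n)$,
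$\mathrm{USPACE}(n)$ and $\DSPACE(n)$ are the context-sensitive
languages, the unambiguous ones and the deterministic ones, and
$\ATIME(n)$ is alternating linear time \cite{CKS81}.

\subsection{Word transducers}

A \emph{transducer} over $\Gamma$ is a finite automaton, with one
initial state, whose transitions have labels $x/y$ with
$x,y\in\Gamma\cup\{\eps\}$. Such a transition \emph{reads} $x$ and
\emph{writes} $y$. The pairs of words which label accepting runs form a
\emph{rational relation}. A \emph{rational function} is a rational
relation which is a partial function. A transducer is \emph{unambiguous}
if no pair labels two accepting runs.

Rational relations are closed under union, product, star, composition,
inverse and restriction to a rational domain, and they have rational
domains and ranges \cite{Ber79}. When needed, we make a rational
function total by sending every word outside its domain to a special
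error word.

A \emph{two-way} transducer moves a read-only head over its input, which
is enclosed in end markers, and writes a word at each transition. It is
\emph{reversible} if it is deterministic and co-deterministic. In that
case the state and the letters next to the head determine both the next
transition of a run and the previous one.

\begin{thm}
  \label{thm:tools}
  The following properties hold.
  \begin{enumerate}
  \item \cite{Eil74} Every rational relation contains a rational
    function with the same domain. Every rational function is realized
    by an unambiguous transducer.
  \item \cite{Web96} A rational relation in which each word has at most
    $k$ images is a union of $k$ rational functions.
  \item \cite[Section 3]{DFJL17} Every rational function is realized by
    a reversible two-way transducer.
  \end{enumerate}
\end{thm}

\subsection{Rational graphs}

A \emph{rational graph} $G$ labelled by $\Sigma$ is given by
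transducers $(T_a)_{a\in\Sigma}$. It has an edge $u\xrightarrow{a}v$
whenever $(u,v)\in T_a$. It is \emph{deterministic} if every $T_a$ is a
function. It is a \emph{tree} if it has a vertex, the root, from which
each vertex is reached by exactly one path. It is \emph{synchronized} if
each $T_a$ reads and writes at the same pace until one of the two words
is exhausted. Its out-degree is \emph{finite} if it is finite at each
vertex, and \emph{bounded} if one constant bounds it at all vertices.

We write $L(G,I,F)$ for the set of labels of paths from $I$ to $F$. A
language is \emph{accepted by $G$ from $I$} if it equals $L(G,I,F)$ for
some rational set $F$. When $I$ is a single vertex $i$, we write
$d_G(n)$ for the largest out-degree of a vertex reachable from $i$ in at
most $n$ steps.

\begin{thm}[\cite{MS01,CM06a}]
  \label{thm:ms}
  A language accepted by a rational graph from a rational set is
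  context-sensitive. Every context-sensitive language is accepted from
  a single vertex by a rational graph of finite out-degree.
\end{thm}

A transducer is \emph{real-time} if its labels are of the form $x/y$
with $x\in\Gamma$ and $y\in\Gamma^*$. A \emph{real-time presentation} of
$G$ consists of real-time transducers $T_a$ which accept only pairs of
non-empty words. The \emph{multiplicity} of a word $u$ is then the total
number of accepting runs of the $T_a$ which read $u$. It equals the
out-degree of $u$ when the transducers are unambiguous.

\begin{lem}
  \label{lem:realtime}
  Let $G$ be a rational graph of finite out-degree. After renaming each
  vertex $u$ as $u\bullet$, where $\bullet$ is a new letter, $G$ has a
  real-time presentation in which a transition is determined by its
  source, its target and the letter it reads. This presentation is
  unambiguous if the original transducers are.
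\end{lem}

\begin{proof}
  Extend each accepting run by a transition $\bullet/\bullet$ to a new,
  unique final state, and remove useless states. Since the out-degree is
  finite, a cycle which reads $\eps$ also writes $\eps$. Hence the paths
  which read $\eps$ write finitely many words. Replace by a single
  transition each path made of transitions reading $\eps$ followed by
  one transition reading a letter. The old accepting runs map onto the
  new ones with the same labels, so unambiguity is preserved. Finally,
  record in each state the last transition taken.
\end{proof}

\subsection{Programs on words}

A \emph{program} has finitely many control states and finitely many
registers, each of which holds a word. Every control state carries one
instruction, of one of the following forms:
\begin{itemize}
\item replace the content $X$ of one register by $f(X)$, where $f$ is a
  total rational function, and go to a given state;
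\item branch according to whether the content of one register belongs
  to a given rational set;
\item accept, or reject.
\end{itemize}
The input is placed in the first register, and the other registers are
initially empty. Each instruction counts as one step.

\begin{defi}
  We write $\D$ for the family of languages decided by programs in
  $O(n)$ steps on inputs of length $n$.
\end{defi}

No instruction involves two registers. However, a letter can be moved
from an end of one register to an end of another in a constant number of
steps. Registers can therefore serve as stacks, queues and unary
counters, and a word of length $m$ is copied in $O(m)$ steps. In
particular, $\D$ contains deterministic linear time.

A configuration is written as the word $qX_1|\cdots|X_r$, where the
state $q$ and the separator are new letters. Let $\sigma$ send each
configuration to the next one, and fix halting configurations as well as
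words which are not configurations. Then $\sigma$ is a total rational
function, which we call the \emph{step function}.

\begin{lem}
  \label{lem:iterate}
  A language $L\subseteq\Sigma^+$ belongs to $\D$ if and only if
  $L=\{w\in\Sigma^+\mid f^{|w|}(w)\in F\}$ for some total rational
  function $f$ and some rational set $F$.
\end{lem}

\begin{proof}
  A program can count the letters of $w$ in a second register, apply $f$
  that many times, and test the result. Conversely, suppose that a
  program decides $L$ within $Cn$ steps. Let $\iota$ send each word of
  $\Sigma^+$ to the corresponding initial configuration and fix all
  other words. Let $f$ be $\iota$ followed by $C$ applications of
  $\sigma$, and let $F$ be the set of accepting configurations.
\end{proof}

\section{The languages of rational trees}
\label{sect:trees}

We first show that the paths leaving a given vertex of a rational graph
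can be unfolded inside a rational tree. This gives the strengthened form
of Theorem~\ref{thm:ms}. We then show that the initial vertex cannot in
general be the root.

\subsection{From graphs to trees}

The idea is to leave in each vertex a record of all the runs which
produced it.

\begin{prop}
  \label{prop:unfold}
  Let $G$ be given by a real-time presentation, let $i$ be a vertex and
  let $F$ be a rational set. There are a rational tree $H$ of finite
  degree, having $i$ as a vertex, and a rational set $F'$ such that
  $L(H,\{i\},F')=L(G,\{i\},F)$. Moreover, $d_H(n)$ is the largest
  multiplicity of a vertex of $G$ reachable from $i$ in at most $n$
  steps. If multiplicities are bounded, then $H$ has bounded degree.
\end{prop}

\begin{proof}
  Let $\Theta$ be the disjoint union of the sets of transitions of the
  $T_a$, and write $x_t/y_t$ for the label of $t\in\Theta$. Put
  $J=\Theta\cup\{\#\}$ and $\Lambda=\Gamma\cup J$, and let
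  $\pi:\Lambda^*\to\Gamma^*$ erase the letters of $J$.

  Consider a word $v\in\Lambda^*$ and an accepting run $t_1\ldots t_m$
  of $T_a$ which reads $\pi(v)$. Let $v'$ be obtained from $v$ by
  replacing its $k$-th letter from $\Gamma$ by $t_k\,y_{t_k}$, for each
  $k$, and each letter $z\in J$ by $\#z$. We put an edge
  $v\xrightarrow{a}v'$ in $H$. These edges form a rational relation,
  realized by $T_a$ with modified outputs and with loops $z/\#z$ on all
  states. Note that $\pi(v')$ is the word written by the run.

  The words $\#z$ for $z\in J$ and $t\,y_t$ for $t\in\Theta$ form a
  prefix code. Hence $v'$ determines $v$ and the run. Since the run is
  not empty, $v'$ also determines $a$. Furthermore $|v'|>|v|$, because
  the run writes a non-empty word. The edges defined so far thus form a
  forest on $\Lambda^*$, in which the out-degree of $v$ is the
  multiplicity of $\pi(v)$. The set $R$ of its roots is the complement
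  of the range of a rational relation, so it is rational.

  To connect this forest, take a new letter $\diamond$. Add the edges
  $\diamond v\to\diamond vz$ for $v\in\Lambda^*$ and $z\in\Lambda$, and
  the edges $\diamond v\to v$ for $v\in R$, all labelled by some fixed
  letter of $\Sigma$. The result is a rational tree with root
  $\diamond$, and the new vertices have out-degree at most
  $|\Lambda|+1$.

  Paths starting from $i$ remain in $\Lambda^*$. Their images under
  $\pi$ are exactly the paths of $G$ starting from $i$, with the same
  labels. It remains to take $F'=\pi^{-1}(F)$.
\end{proof}

Carayol and Morvan \cite{CMo06} proved that every rational tree has a
decidable first-order theory. This remains true with predicates for
rational sets of vertices. Indeed, attaching a new leaf to each vertex
of such a set, by an edge with a new label, gives another rational tree.
Combining Theorem~\ref{thm:ms}, Lemma~\ref{lem:realtime} and
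Proposition~\ref{prop:unfold}, we obtain our first result.

\begin{thm}
  \label{thm:trees}
  The languages accepted from a single vertex by rational trees of
  finite degree are the context-sensitive languages. In particular,
  every context-sensitive language is accepted from a single vertex by a
  graph of finite degree whose first-order theory, with predicates for
  the initial and final vertices, is decidable.
\end{thm}

\subsection{The initial vertex cannot be the root}

The tree built above has vertices which are not reachable from $i$. No
family of graphs with decidable theories can avoid this.

\begin{prop}
  \label{prop:root}
  There is a deterministic context-sensitive language $L_0$ with the
  following property. If $L_0=L(G,\{i\},F)$ and every vertex of $G$ is
  reachable from $i$, then the first-order theory of $(G,F)$ is
  undecidable. In particular, no rational tree accepts $L_0$ from its
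  root.
\end{prop}

\begin{proof}
  Fix a Turing machine $U$ with an undecidable halting problem. Let
  $L_0$ be the set of words $c^t d\,x$, with $x\in\{0,1\}^*$, such that
  $U$ halts on $x$ within $t$ steps. It is decided in linear space. The
  existence of a path labelled by $d\,x$ and ending in $F$ is expressed
  by a first-order sentence computable from $x$. Since every vertex is
  reachable from $i$, this sentence holds if and only if $d\,x$ is a
  suffix of a word of $L_0$, that is, if and only if $U$ halts on $x$.
\end{proof}

\section{Rational graphs of bounded out-degree}
\label{sect:bounded}

In this section we prove that bounded out-degree corresponds to the
family $\D$. Proposition~\ref{prop:space} places $\D$ in deterministic
linear space. Proposition~\ref{prop:graph2prog} translates graphs of
bounded out-degree into programs, and Proposition~\ref{prop:prog2graph}
translates programs into deterministic graphs. We end with alternation
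and synchronized graphs.

\subsection{Programs in linear space}

After $n$ steps a register may have exponential length, and a position
in it takes a linear number of bits. Storing one position for each step
would therefore take quadratic space. Reversibility reduces the cost of
a step to a constant.

\begin{prop}
  \label{prop:space}
  Every language of $\D$ is deterministic context-sensitive.
\end{prop}

\begin{proof}
  Let $f$ and $F$ be given by Lemma~\ref{lem:iterate}, and let $R$ be a
  reversible two-way transducer realizing $f$. For an input $w$ of
  length $n$, put $u_j=f^j(w)$, and let $\rho_j$ be the accepting run of
  $R$ on $u_{j-1}$. Each letter of $u_j$ is written by one transition of
  $\rho_j$.

  A \emph{cursor of level $j$} designates a letter of $u_j$ or one of
  its two end markers. It supports three operations: read, move left and
  move right. The input head is a cursor of level $0$. For $j\geq1$, we
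  represent a letter of $u_j$ by the configuration of $\rho_j$ from
  which it is written, together with its offset in the word written by
  the next transition. The first and last configurations of $\rho_j$
  represent the end markers. The head position in such a configuration
  is a cursor of level $j-1$. Hence a cursor of level $j$ consists of a
  cursor of level $j-1$ and a constant number of bits.

  To read, we find the next transition by inspecting the letters next to
  the head. To move right, we increase the offset if possible.
  Otherwise we advance along $\rho_j$ until we meet a transition with
  non-empty output or the last configuration. Moving left is symmetric,
  since the previous transition can be found and undone in the same way.
  These operations terminate because $\rho_j$ is finite.

  Each operation of level $j$ uses a constant amount of memory and calls
  only operations of level $j-1$. At most one call per level is active
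  at any time, so a cursor of level $n$ can be operated in space $O(n)$.
  We start with all levels on their left end markers, scan $u_n$ from
  left to right, and run a finite automaton for $F$ on it.
\end{proof}

\subsection{From graphs to programs}

A \emph{list} is a word $\#v_1\#v_2\cdots\#v_M$ whose \emph{items} $v_k$
do not contain $\#$. Applying a fixed rational function to all items is
again a rational function. Thus a single instruction acts on all items
in parallel.

\begin{lem}
  \label{lem:lists}
  Fix an alphabet $\Delta$ and a language $E\in\D$. Given $m\geq1$ in
  unary, a program can perform each of the following tasks in $O(m)$
  steps:
  \begin{enumerate}
  \item produce the list of all words of $\Delta^m$, in lexicographic
    order;
  \item prefix all items of a list by a word of length at most $m$ held
    in another register;
  \item in a list of words of length at most $m$, mark those which
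    belong to $E$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) Identify $\Delta$ with $\{0,\ldots,B-1\}$. Starting from $\#$,
  apply the morphism $\#\mapsto\#^B$ a total of $m$ times. This gives
  $B^m$ empty items, which we number from $0$. Flag all of them.

  Now apply $m$ times the following transducer. It keeps a counter
  modulo $B$, initially $-1$, which it increments on entering a flagged
  item. It prefixes each item by the current value of the counter, and
  removes the flag of the item unless this value is $0$. By induction,
  after $k$ passes the flagged items are those whose number is divisible
  by $B^k$. The next pass therefore prefixes item $r$ by the digit
  $\lfloor r/B^k\rfloor\bmod B$. In the end, item $r$ holds the
  expansion of $r$ in base $B$, and we erase the remaining flag.

  (2) Transfer the word one letter at a time, from right to left.

  (3) Take a program for $E$ which keeps a copy of its input and halts
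  within $Cm$ steps on words of length at most $m$. Rename its symbols
  so that it does not use $\#$. Turn each item into an initial
  configuration, and apply the step function to all items $Cm$ times.
  Then replace each configuration by its copy of the input, marked if
  the configuration is accepting.
\end{proof}

\begin{prop}
  \label{prop:graph2prog}
  Let $G$ be a rational graph of bounded out-degree. Every language
  accepted by $G$ from a single vertex, or from a set $\{a\}^*$, belongs
  to $\D$.
\end{prop}

\begin{proof}
  By Theorem~\ref{thm:tools}(2), there is a constant $k$ such that each
  transducer $T_x$ is a union of rational functions
  $f_{x,1},\ldots,f_{x,k}$. Consider first a single initial vertex $i$.
  Let $E$ be the set of words $w\$b$, with $b\in\{1,\ldots,k\}^{|w|}$,
  such that applying $f_{w(1),b(1)},f_{w(2),b(2)},\ldots$ in succession
  to $i$ yields a word of $F$. A program decides $E$ in linear time by
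  keeping the current vertex in a register. The graph accepts $w$ if and
  only if $w\$b\in E$ for some $b$. By Lemma~\ref{lem:lists}, we can
  list all $b$, prefix them by $w\$$, mark the items in $E$ and test
  whether one is marked, in $O(|w|)$ steps.

  For the initial set $\{a\}^*$, we first bound the length of the
  initial vertex. Take a real-time presentation of $G$ and a
  deterministic automaton for the final set, and let $K\geq2$ bound
  their numbers of states. An accepting path from $a^e\bullet$ labelled
  by a word of length $n$ gives $n+1$ runs: one for each edge, and one
  of the automaton. Each run after the first reads what the preceding
  one writes.

  A prefix of $a^e$ determines a prefix of the first run. The word
  written by that prefix determines a prefix of the second run, and so
  on. We thus obtain a tuple of $n+1$ states. If $e\geq K^{n+1}$, two
  prefixes of $a^e$ give the same tuple. Deleting the part of each run
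  which lies between them gives an accepting path with the same label
  from a shorter initial vertex. We may therefore assume $e<K^{n+1}$.

  It now suffices to extend $b$ by the $n+1$ digits of $e$ in base $K$.
  The program for $E$ builds $a^e$ from these digits in $O(n)$ steps,
  using the rational functions $a^r\mapsto a^{Kr+j}$ for $0\leq j<K$.
\end{proof}

\subsection{From programs to deterministic graphs}
\label{ssec:online}

A graph reads its input one letter at a time and does not know where the
input ends. We therefore consider \emph{on-line} programs, which work in
\emph{rounds}. In each round such a program receives one letter, which
is recorded in its control state, and executes a fixed number of
instructions. Its graph has the configurations as vertices, and an edge
$u\xrightarrow{a}v$ whenever a round with letter $a$ leads from $u$ to
$v$. This graph is rational and deterministic. Tasks which use separate
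registers can be interleaved within a round.

We use the following \emph{catching-up} observation. Suppose that a task
needs $Cm$ steps of initial work, and then at most $C$ steps for each
received letter. Letters wait in a queue, and the task is suspended when
it has nothing to do. If the task is given $2C$ steps per round, its
backlog after $j\leq m$ rounds is at most $C(m-j)$. Hence it is up to
date at the end of round $m$.

\begin{prop}
  \label{prop:prog2graph}
  Every language $L\in\D$ is accepted from a single vertex by a
  deterministic rational graph.
\end{prop}

\begin{proof}
  The \emph{quotient} of a list by a letter $a$ keeps the items which
  begin with $a$ and removes this first letter from them. It takes one
  instruction. By Lemma~\ref{lem:lists}, a list of the words of $L$ of
  length at most $m$, with repetitions, can be produced in $O(m)$ steps:
  list $(\Sigma\cup\{\square\})^m$, erase $\square$, mark the words of
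  $L$, and delete the other items.

  We describe an on-line program receiving a word $w$. For $m$ a power
  of two, \emph{epoch} $m$ consists of the rounds $m+1,\ldots,2m$. At
  the start of epoch $m$ we ensure that:
  \begin{itemize}
  \item a register $A$ lists the words $x$ such that $w(1..m)\,x\in L$
    and $m+|x|\leq2m$;
  \item a queue $Q$ holds $w(1..m)$;
  \item two counters hold $m$ and $4m$.
  \end{itemize}
  For $m=1$ these data depend only on $w(1)$, so they can be set up in
  the first round.

  In each round of the epoch, the program takes the quotient of $A$ by
  the received letter and appends this letter to $Q$. It decrements the
  first counter, which thus signals the end of the epoch, and it adds
  $2$ and $8$ to two spare counters. It also advances a background task.

  This task first uses the second counter to produce, in a register
  $A'$, a list of the words of $L$ of length at most $4m$. It then
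  removes the letters of $Q$ one by one. For each of them it takes the
  quotient of $A'$ and appends the letter to a second queue $Q'$. Its
  initial work, including the first $m$ letters, takes $O(m)$ steps, and
  each further letter takes a constant number of steps. By the
  catching-up observation, a constant number of steps per round,
  independent of $m$, suffices to finish within the epoch.

  At the end of round $2m$, therefore, $A'$ lists the words $x$ such
  that $w(1..2m)\,x\in L$ and $2m+|x|\leq4m$. The queue $Q'$ holds
  $w(1..2m)$, and the spare counters hold $2m$ and $8m$. The program
  exchanges the roles of the old and new registers by a change of
  control state, and empties the registers it no longer needs. This
  establishes the invariant for epoch $2m$.

  After any round $t$, the list playing the role of $A$ has an empty
  item if and only if $w(1..t)\in L$. This is a rational property of the
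  configuration, and it defines the final vertices.
\end{proof}

\subsection{Alternation and synchronized graphs}

\begin{prop}
  \label{prop:atime}
  The family $\D$ contains $\ATIME(n)$.
\end{prop}

\begin{proof}
  Take an alternating machine with binary branching which runs in time
  $cn$. Let its $k$-th step be directed by a bit $b_{2k-1}$ if its
  current state is existential, and by a bit $b_{2k}$ if it is
  universal. It accepts $w$ if and only if
  \[
    \exists b_1\,\forall b_2\cdots\exists b_{m-1}\,\forall b_m\quad
    w\$b_1\ldots b_m\in E,
  \]
  where $m=2c|w|$ and $E$ is decided in deterministic linear time. By
  Lemma~\ref{lem:lists}, we list the words $w\$b$ in lexicographic order
  and mark those in $E$. Items $2r$ and $2r+1$ differ only in their last
  bit. One instruction replaces each such pair by a single item, marked
  according to the conjunction of the two marks, and so eliminates the
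  innermost quantifier. We continue, alternating disjunctions and
  conjunctions. After $m$ instructions a single item remains, and its
  mark is the answer.
\end{proof}

The next proposition applies the classical divide-and-conquer simulation
of one-tape machines \cite{Pat72,PPR80}. We include the short argument.

\begin{prop}
  \label{prop:synch}
  A language accepted from a single vertex by a synchronized graph of
  finite out-degree belongs to $\ATIME(n)$.
\end{prop}

\begin{proof}
  By \cite[Section 4.2]{CM06a}, such a language is recognized by a
  tiling system with pictures of linear height. This means that a word
  $w$ is accepted if and only if it is the first row of an array of
  height at most $c|w|$ which, once surrounded by a frame symbol, has
  all its $2\times2$ blocks in a fixed set of tiles.

  An alternating machine guesses the height and checks the tiles which
  meet the top of the frame. It is left with a rectangle whose border is
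  known, and it must decide whether the interior can be filled. Let
  $a\geq b$ be the side lengths, counted in tiles. If $a=1$, it checks
  the only tile. Otherwise it guesses the line of cells which halves the
  longer side, and continues universally with one of the two halves.
  The halves share this line, so every tile lies in one of them.

  With the four sides kept on separate tapes, such a stage takes time
  $O(a+b)$. The new sum of the sides is at most
  $\lceil a/2\rceil+b\leq\frac56(a+b)$. Hence the total time is
  $O(|w|)$.
\end{proof}

We can now collect the results of this section.

\begin{thm}
  \label{thm:bounded}
  For a language $L\subseteq\Sigma^+$, the following properties are
  equivalent:
  \begin{enumerate}
  \item $L$ is accepted by a rational graph of bounded out-degree, from
    a single vertex or from a set $\{a\}^*$;
  \item $L$ is accepted from a single vertex by a deterministic rational
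    graph;
  \item $L$ is accepted from a single vertex by a rational tree of
    bounded degree;
  \item $L=\{w\in\Sigma^+\mid f^{|w|}(w)\in F\}$ for a total rational
    function $f$ and a rational set $F$.
  \end{enumerate}
  All these languages are deterministic context-sensitive. They include
  $\ATIME(n)$, and hence the languages accepted from a single vertex by
  synchronized graphs of finite out-degree.
\end{thm}

\begin{proof}
  By Lemma~\ref{lem:iterate}, property (4) means that $L\in\D$.
  Propositions~\ref{prop:graph2prog} and \ref{prop:prog2graph} give
  $(1)\Rightarrow(4)\Rightarrow(2)$. By Theorem~\ref{thm:tools}(1) and
  Lemma~\ref{lem:realtime}, a deterministic graph has a real-time
  presentation with multiplicities at most $|\Sigma|$. So
  Proposition~\ref{prop:unfold} gives $(2)\Rightarrow(3)$, and
  $(3)\Rightarrow(1)$ is immediate. The remaining claims are
  Propositions~\ref{prop:space}, \ref{prop:atime} and \ref{prop:synch}.
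\end{proof}

\begin{cor}
  \label{cor:lba}
  If rational graphs of bounded out-degree accept all context-sensitive
  languages from a single vertex, then $\DSPACE(n)=\NSPACE(n)$. If they
  do not, then $\ATIME(n)\neq\NSPACE(n)$.
\end{cor}

\begin{rem}
  Padding inputs to length $2^n$ shows that
  $\mathrm{NL}=\mathrm{ALOGTIME}$ implies $\NSPACE(n)=\ATIME(n)$. Thus
  either unconditional answer to the bounded-degree question would
  settle a long-standing problem in complexity theory.
\end{rem}

\section{The growth of the out-degree}
\label{sect:growth}

In a rational graph of finite out-degree, vertices at distance $n$ have
length $2^{O(n)}$, so that $d_G(n)=2^{2^{O(n)}}$. We now describe what
can be accepted with slower growth.

Call a function $s$ \emph{admissible} if it is non-decreasing and
computable in unary in linear time, and if it satisfies
$1\leq s(n)\leq n$, $\log n=O(s(n))$ and $s(2n)=O(s(n))$. Examples are
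$\lceil\log_2(n+1)\rceil$, $\lceil\sqrt n\,\rceil$ and $n$.

\begin{defi}
  \label{def:Ds}
  A language $L$ belongs to $\D[s]$ if there are an integer $c$ and a
  language $E\in\D$ with the following property. A word $w$ of length
  $n$ is in $L$ if and only if there is a sequence
  $0^{cn}=x_0,x_1,\ldots,x_M=1^{cn}$ of words of $\{0,1\}^{cn}$ such
  that $M\leq2^{c\,s(n)}$ and $w\$x_{k-1}\$x_k\in E$ for
  $1\leq k\leq M$.
\end{defi}

\begin{lem}
  \label{lem:Ds}
  Let $s$ be admissible. The family $\D[s]$ is contained in
  $\NSPACE(n)$ and in $\DSPACE(n\,s(n))$. It contains every language
  accepted non-deterministically in linear space and, simultaneously, in
  time $2^{O(s(n))}$. In particular $\D[n]=\NSPACE(n)$.
\end{lem}

\begin{proof}
  By Proposition~\ref{prop:space}, $E$ is decided in linear space.
  Guessing the $x_k$ one at a time, while counting them, gives the first
  inclusion. For the second, we use Savitch's recursion \cite{Sav70},
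  which tries every possible midpoint of the sequence. It has depth
  $c\,s(n)$ and stores $O(n)$ bits per level. Conversely, for a machine
  working in linear space, let the $x_k$ encode configurations, with
  $0^{cn}$ leading to the initial one and each accepting one leading to
  $1^{cn}$. A step is checked in linear time. The last claim follows
  because a shortest accepting computation has length $2^{O(n)}$.
\end{proof}

\subsection{From graphs to short sequences}

A path from $p$ to $q$ with label $x/y$ in a real-time transducer is
\emph{rigid} if every path from $p$ to $q$ which reads $x$ writes $y$.
Every factor of a rigid path is rigid. In the presentations of
Lemma~\ref{lem:realtime}, every single transition is rigid.

\begin{lem}
  \label{lem:rigid}
  Let $T$ be a transducer of such a presentation, and let $u$ be a word
  with at most $d$ images under $T$. Every accepting run which reads $u$
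  is a concatenation of at most $2d-1$ rigid paths. If $T$ is
  unambiguous, then at most $2\log_2d+1$ rigid paths suffice.
\end{lem}

\begin{proof}
  Write the run as a concatenation of $r$ rigid paths, with $r$ minimal,
  and put $e=\lfloor r/2\rfloor$. The concatenation of two consecutive
  paths is not rigid, so the run has $e$ disjoint non-rigid factors.
  Each of them can be replaced, independently of the others, by a path
  with the same ends and the same input but a different output. This
  gives $2^e$ accepting runs reading $u$. If $T$ is unambiguous, then
  $2^e\leq d$.

  In the general case, order words first by length and then
  lexicographically. Replacing a factor of a word by a larger one makes
  the word larger. Start with the smaller of the two outputs in each of
  the $e$ factors, and switch to the larger outputs one at a time. This
  gives $e+1$ distinct images of $u$, so $e\leq d-1$. In both cases we
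  conclude with $r\leq2e+1$.
\end{proof}

\begin{prop}
  \label{prop:upper}
  Let $s$ be admissible, and let $L$ be accepted from a single vertex by
  a rational graph $G$ of finite out-degree. Suppose that
  $d_G(n)=2^{O(s(n))}$, or that $G$ has unambiguous transducers and
  $d_G(n)=2^{2^{O(s(n))}}$. Then $L\in\D[s]$.
\end{prop}

\begin{proof}
  Take the presentation of Lemma~\ref{lem:realtime}, with initial vertex
  $i$ and final set $F$. Let $\ell$ bound $|i|$ and the lengths of the
  words written by transitions. For $w$ of length $n$, put
  $A_j=T_{w(j)}$ for $j\leq n$. Let $A_{n+1}$ be an automaton for $F$,
  seen as a real-time transducer which writes nothing. Then $w\in L$ if
  and only if there are accepting runs $\rho_1,\ldots,\rho_{n+1}$ of
  $A_1,\ldots,A_{n+1}$ such that $\rho_1$ reads $i$ and each
  $\rho_{j+1}$ reads what $\rho_j$ writes.

  A \emph{cut} is a tuple $\alpha=(y_j,q_j)_{1\leq j\leq n+1}$, where
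  $q_j$ is a state of $A_j$ and $y_j$ is a word of length at most
  $\ell$. The word $y_j$ stands for input which is available to $A_j$
  but has not been read yet. In the \emph{initial} cut, all states are
  initial, $y_1=i$, and the other $y_j$ are empty. In a \emph{final}
  cut, all states are final and all $y_j$ are empty.

  For each transducer $A$ and states $p,q$, the labels of the paths from
  $p$ to $q$ form a rational relation. By Theorem~\ref{thm:tools}(1), we
  can fix a rational function $g^A_{p,q}$ which is contained in this
  relation and has the same domain. For cuts $\alpha=(y_j,q_j)$ and
  $\alpha'=(y'_j,q'_j)$, write $\alpha\to\alpha'$ if there are words
  $x_j$ and $z_j$ such that $z_0=\eps$ and
  \begin{equation}
    \label{eq:cut}
    y_j\,z_{j-1}=x_j\,y'_j,\qquad z_j=g^{A_j}_{q_j,q'_j}(x_j)
    \qquad(1\leq j\leq n+1).
  \end{equation}
  Here $z_j$ is the image of $z_{j-1}$ under a partial rational function
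  taken from a fixed finite set. This function is selected by $A_j$ and
  by the $j$-th components of the two cuts. Hence a program decides,
  given $w$, $\alpha$ and $\alpha'$, whether $\alpha\to\alpha'$, in
  $O(n)$ steps.

  Suppose that a chain of arrows leads from the initial cut to a final
  one. For each $j$, concatenate the paths of $A_j$ which witness the
  second equation of \eqref{eq:cut}. This gives an accepting run
  $\rho_j$. The first equations telescope along the chain, and show that
  $\rho_1$ reads $i$ and that $\rho_{j+1}$ reads what $\rho_j$ writes.
  Thus $w\in L$.

  Conversely, let $w\in L$, with runs $\rho_1,\ldots,\rho_{n+1}$.
  Arrange the occurrences of transitions in these runs into an ordered
  forest. The roots are the transitions of $\rho_1$, and the children of
  a transition of $\rho_j$ are the transitions of $\rho_{j+1}$ which
  read the letters it writes. Enumerate this forest in preorder.

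  An initial segment of the enumeration contains a prefix of each run.
  Let $q_j$ be the state reached by the prefix of $\rho_j$. Let $y_1$ be
  the unread part of $i$. For $j>1$, let $y_j$ be the word which the
  prefix of $\rho_{j-1}$ has written and the prefix of $\rho_j$ has not
  read. It is well defined because parents precede their children. It is
  a suffix of the output of a single transition, because the children of
  a transition precede the next transition of the same run. So every
  initial segment defines a cut. The empty segment defines the initial
  cut, and the whole enumeration defines a final cut.

  For $j\leq n$, the run $\rho_j$ reads a vertex reachable from $i$ in
  $j-1$ steps. By Lemma~\ref{lem:rigid} and either hypothesis, it is a
  concatenation of at most $r=2^{O(s(n))}$ rigid paths. The run
  $\rho_{n+1}$ is itself rigid. Split the enumeration just before the
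  first transition of each of the rigid paths of
  $\rho_1,\ldots,\rho_n$. We obtain at most $nr$ pieces, and each piece
  meets each run in a rigid path, possibly empty. On the input of such a
  path, the relevant function $g^{A_j}_{p,q}$ is defined and returns the
  output of the path. Hence the cuts at the two ends of each piece
  satisfy \eqref{eq:cut}. We have found a chain of at most
  $nr=2^{O(s(n))}$ arrows.

  Finally, for $c$ large enough, encode the cuts by words of
  $\{0,1\}^{cn}$ other than $0^{cn}$ and $1^{cn}$. Add an arrow from
  $0^{cn}$ to the initial cut, and from each final cut to $1^{cn}$. This
  gives the language $E$ required by Definition~\ref{def:Ds}.
\end{proof}

\subsection{From short sequences to trees}

\begin{prop}
  \label{prop:lower}
  Let $s$ be admissible. Every language $L\in\D[s]$ is accepted from a
  single vertex by a rational tree $H$ of finite degree with
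  $d_H(n)=2^{2^{O(s(n))}}$.
\end{prop}

\begin{proof}
  Let $c$ and $E$ be as in Definition~\ref{def:Ds}. We may add to $E$
  all words $w\$x\$x$, and then require that $M=2^{c\,s(|w|)}$ exactly.

  We extend on-line programs by two non-deterministic instructions. The
  first chooses between two distinct control states. The second,
  \emph{fill}, acts on a list of $M$ items of the form $x\$x'$. It
  chooses bits $b_1,\ldots,b_{M-1}$, puts $b_0=0$ and $b_M=1$, and
  changes the $k$-th item $x\$x'$ into $b_{k-1}x\$b_kx'$. It leaves
  ill-formed words unchanged. It has at most $2^M$ outcomes, and it is
  realized by an unambiguous transducer, which only has to remember one
  bit from an item to the next.

  The program appends the letters it receives to a queue, and meanwhile
  runs the following task.
  \begin{enumerate}
  \item Guess a non-empty word $v$, letter by letter. Let $m=|v|$.
  \item By $c\,s(m)$ doublings, produce a list of $2^{c\,s(m)}$ items
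    equal to $\$$. Apply fill $cm$ times. The possible results are
    exactly the lists with items $x_{k-1}\$x_k$, where
    $x_0,\ldots,x_M$ is a sequence in $\{0,1\}^{cm}$ from $0^{cm}$ to
    $1^{cm}$.
  \item Prefix all items by $v\$$ and mark those in $E$, using
    Lemma~\ref{lem:lists}. Fail unless all items are marked.
  \item Remove letters from the queue and from $v$ in pairs, waiting
    whenever the queue is empty. Fail if two paired letters differ.
  \end{enumerate}
  A configuration is final if the task has matched all of $v$ without
  failing and the queue is empty. In that case the word received so far
  equals $v$, and $v\in L$. Conversely, stages (1) to (3) take $O(m)$
  steps, and stage (4) takes a constant number of steps per letter. By
  the catching-up observation of Section~\ref{ssec:online}, there is a
  constant number $K$ of instructions per round such that, for every
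  $v\in L$, some computation receiving $v$ ends in a final
  configuration. So the graph of this program accepts $L$.

  It remains to bound multiplicities. The relation describing one step
  of the program has finite images. It is realized by an unambiguous
  transducer, by Theorem~\ref{thm:tools}(1) for the deterministic
  instructions and directly for the other two. Make this transducer
  real-time by Lemma~\ref{lem:realtime}. A round is realized by
  composing $K$ such steps with the usual product construction, which
  has at most one accepting run for each tuple of runs of its factors.

  During the first $n+1$ rounds, at most $K(n+1)$ instructions are
  executed, so $m\leq K(n+1)$. Every list given to fill therefore has at
  most $M_n=2^{c\,s(K(n+1))}$ items. Hence a vertex reachable in at most
  $n$ steps has multiplicity at most $|\Sigma|\,2^{KM_n}$. Since $s$ is
  admissible, this is $2^{2^{O(s(n))}}$, and we conclude by
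  Proposition~\ref{prop:unfold}.
\end{proof}

In a rational tree, the inverse of each $T_a$ is a function. By
Theorem~\ref{thm:tools}(1), a rational tree can therefore be given by
unambiguous transducers. Together with Propositions~\ref{prop:upper} and
\ref{prop:lower}, this proves the following theorem.

\begin{thm}
  \label{thm:growth}
  Let $s$ be admissible. For a language $L$, the following properties
  are equivalent:
  \begin{enumerate}
  \item $L\in\D[s]$;
  \item $L$ is accepted from a single vertex by a rational tree $H$ of
    finite degree such that $d_H(n)=2^{2^{O(s(n))}}$;
  \item $L$ is accepted from a single vertex by a rational graph $G$ of
    finite out-degree, with unambiguous transducers, such that
    $d_G(n)=2^{2^{O(s(n))}}$.
  \end{enumerate}
\end{thm}

For $s(n)=n$ we recover Theorem~\ref{thm:trees}. For smaller $s$,
Lemma~\ref{lem:Ds} limits the accepted languages.

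\begin{cor}
  \label{cor:savitch}
  Let $s$ be admissible, with $s(n)=o(n)$. Suppose that every
  context-sensitive language is accepted from a single vertex by a
  rational graph of finite out-degree which either is a tree with
  $d_G(n)=2^{2^{O(s(n))}}$, or satisfies $d_G(n)=2^{O(s(n))}$. Then
  $\NSPACE(n)\subseteq\DSPACE(n\,s(n))$, which improves on the quadratic
  bound of Savitch's theorem.
\end{cor}

\section{Conclusion}

Rational trees of finite degree form a family of infinite automata which
accepts all context-sensitive languages from a single vertex and has
decidable first-order theories. Their power is governed by their degree.
Bounded degree gives the family $\D$, which is also that of deterministic
rational graphs and lies in deterministic linear space. Degree
$2^{2^{O(s(n))}}$ gives the family $\D[s]$.

The main question that we leave open is whether $\D=\DSPACE(n)$, that
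is, whether deterministic rational graphs accept \emph{all}
deterministic context-sensitive languages. A negative answer would
separate $\ATIME(n)$ from $\DSPACE(n)$. We also do not know whether the
unambiguity hypothesis can be removed from
Theorem~\ref{thm:growth}(3).

Carayol and Meyer \cite{CM06a} conjectured that two families fail to
accept some context-sensitive language: the synchronized graphs of
finite out-degree from a single vertex, and the sequential synchronous
graphs from $\{a\}^*$. By Theorem~\ref{thm:bounded}, both families accept
only languages of $\D$. Both conjectures therefore follow from
$\DSPACE(n)\neq\NSPACE(n)$, but we have not proved them unconditionally.
The recent simulation of non-deterministic time $t$ in space
$O(t/\sqrt{\log t})$ \cite{BD26} does not suffice for the first one,
since the pictures involved have quadratically many cells.

More can be said about \emph{deterministic} synchronized graphs. By
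\cite{CJSS13}, their languages are decided by deterministic one-tape
machines in time $O(n^2)$. A recent preprint \cite{Ope26} simulates
deterministic one-tape time $t$ in space $t^{2/5}(\log t)^{O(1)}$. If
this result is granted, the space hierarchy theorem shows that these
graphs accept a proper sub-family of the deterministic context-sensitive
languages. None of our theorems depends on these two preprints.

\begin{thebibliography}{GJLSS22}

\bibitem[BD26]{BD26}
S.~Ben Daniel.
Randomized, quantum and postselected multitape time in deterministic
space $t/\sqrt{\log t}$.
Preprint, arXiv:2611.01884, 2026.

\bibitem[Ber79]{Ber79}
J.~Berstel.
\emph{Transductions and Context-Free Languages}. Teubner, 1979.

\bibitem[CIV88]{CIV88}
J.~H. Chang, O.~H. Ibarra and A.~Vergis.
On the power of one-way communication.
\emph{J. ACM}, 35(3):697--726, 1988.

\bibitem[CJSS13]{CJSS13}
J.~Case, S.~Jain, S.~Seah and F.~Stephan.
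Automatic functions, linear time and learning.
\emph{Logical Methods in Computer Science}, 9(3), 2013.

\bibitem[CKS81]{CKS81}
A.~K. Chandra, D.~C. Kozen and L.~J. Stockmeyer.
Alternation. \emph{J. ACM}, 28(1):114--133, 1981.

\bibitem[CM06a]{CM06a}
A.~Carayol and A.~Meyer.
Context-sensitive languages, rational graphs and determinism.
\emph{Logical Methods in Computer Science}, 2(2:6), 2006.

\bibitem[CM06b]{CM06b}
A.~Carayol and A.~Meyer.
Linearly bounded infinite graphs.
\emph{Acta Informatica}, 43, 2006. arXiv:0705.3487.

\bibitem[CMo06]{CMo06}
A.~Carayol and C.~Morvan.
On rational trees.
In \emph{Computer Science Logic (CSL 2006)}, LNCS 4207. Springer, 2006.

\bibitem[DFJL17]{DFJL17}
L.~Dartois, P.~Fournier, I.~Jecker and N.~Lhote.
On reversible transducers.
In \emph{ICALP 2017}. arXiv:1702.07157.

\bibitem[Eil74]{Eil74}
S.~Eilenberg.
\emph{Automata, Languages, and Machines}, volume A. Academic Press, 1974.

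\bibitem[GJLSS22]{GJLSS22}
Z.~Gao, S.~Jain, Z.~Li, A.~F. Sabili and F.~Stephan.
A computation model with automatic functions and relations as primitive
operations. arXiv:2201.06836, 2022.

\bibitem[HU67]{HU67}
J.~E. Hopcroft and J.~D. Ullman.
An approach to a unified theory of automata.
\emph{Bell System Technical Journal}, 46:1793--1829, 1967.

\bibitem[Kur64]{Kur64}
S.-Y. Kuroda.
Classes of languages and linear-bounded automata.
\emph{Information and Control}, 7(2):207--223, 1964.

\bibitem[Mor00]{Mor00}
C.~Morvan.
On rational graphs.
In \emph{FoSSaCS 2000}, LNCS 1784. Springer, 2000.

\bibitem[MS01]{MS01}
C.~Morvan and C.~Stirling.
Rational graphs trace context-sensitive languages.
In \emph{MFCS 2001}, LNCS 2136. Springer, 2001.

\bibitem[Ope26]{Ope26}
OpenAI.
Simulating one-tape time in two-fifths-power space.
Preprint, \url{https://github.com/openai/math}, September 2026.

\bibitem[Pat72]{Pat72}
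M.~S. Paterson.
Tape bounds for time-bounded Turing machines.
\emph{J. Computer and System Sciences}, 6(2):116--124, 1972.

\bibitem[PPR80]{PPR80}
W.~J. Paul, E.~J. Prau\ss{} and R.~Reischuk.
On alternation. \emph{Acta Informatica}, 14:243--255, 1980.

\bibitem[Ris02]{Ris02}
C.~Rispal.
The synchronized graphs trace the context-sensitive languages.
\emph{Electronic Notes in Theoretical Computer Science}, 68(6), 2002.

\bibitem[Sav70]{Sav70}
W.~J. Savitch.
Relationships between nondeterministic and deterministic tape
complexities.
\emph{J. Computer and System Sciences}, 4(2):177--192, 1970.

\bibitem[Web96]{Web96}
A.~Weber.
Decomposing a $k$-valued transducer into $k$ unambiguous ones.
\emph{RAIRO Informatique Th\'eorique et Applications}, 30(5):379--413, 1996.

\end{thebibliography}

\end{document}
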